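# Uniqueness for the Gross–Pitaevskii hierarchy on rectangular tori by an energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herr and Sohinger proved conditional uniqueness for the Gross–Pitaevskii hierarchy on every rectangular torus of dimension $d\ge2$, at regularity $\alpha>(d-1)/2$. We give a short, self-contained proof. The iterated Duhamel expansion and the Klainerman–Machedon board game are replaced by one telescoping energy inequality. The spacetime estimate is obtained directly from the divisor bound.

## 1. Introduction

### The theorem

Fix $d\ge2$ and $\theta_1,\dots,\theta_d>0$. Let $\Lambda=\prod_i\mathbb R/(2\pi\theta_i^{-1}\mathbb Z)$, with frequency lattice $\Lambda^*=\prod_i\theta_i\mathbb Z$. Let $\mathcal H$ be the Hilbert space of kernels $\gamma(x;x')$ with norm
$$\|\gamma\|=\|(1-\Delta_x)^{\alpha/2}(1-\Delta_{x'})^{\alpha/2}\gamma\|_{L^2(\Lambda\times\Lambda)} .$$
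The norm of $\mathcal H^{\otimes k}$, also written $\|\cdot\|$, is the norm $\|S^{(k,\alpha)}\cdot\|_{L^2}$ of [HS]. We call the pair $(x_j;x_j')$ the *$j$-th slot*. A kernel is *symmetric* if it is invariant under permutations of its slots.

The free evolution $U(t)=e^{it(\Delta_x-\Delta_{x'})}$ is unitary on $\mathcal H$. On smooth two-particle kernels, the collision operator is $B=B^+-B^-$, where
$$(B^+\gamma)(x;x')=\gamma(x,x;x',x),\qquad (B^-\gamma)(x;x')=\gamma(x,x';x',x').$$
If $A$ maps two slots to one, then $A_{j,k+1}$ applies $A$ to slots $j$ and $k+1$ of a $(k+1)$-particle kernel and puts the result in slot $j$. For $b_0\in\mathbb R$, the Gross–Pitaevskii hierarchy is
$$i\partial_t\gamma^{(k)}+\sum_{j=1}^k(\Delta_{x_j}-\Delta_{x_j'})\gamma^{(k)}=b_0\sum_{j=1}^kB_{j,k+1}\gamma^{(k+1)},\qquad k\ge1. \tag{1}$$

For rough kernels, the collision term is defined by regularization. Fix Fourier multipliers $\Pi_N$ on two-particle kernels whose symbols are finitely supported, are bounded by $1$, and tend pointwise to $1$. Sharp cutoffs and Fejér means are examples. A *solution* on an interval $J$ is a sequence of kernels, continuous in $t$ with values in distributions, such that
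$$B_{j,k+1}\gamma^{(k+1)}:=\lim_{N\to\infty}(B\Pi_N)_{j,k+1}\gamma^{(k+1)}$$
exists and (1) holds, both in the sense of spacetime distributions.

A solution belongs to the class $\mathcal A(\alpha)$ if its kernels are symmetric and every point of $J$ has a neighbourhood $I\subset J$ and a constant $F$ with
$$\int_I\|B_{j,k+1}\gamma^{(k+1)}(t)\|\,dt\le F^{k+1}\qquad\text{for all }1\le j\le k. \tag{2}$$
For $J=\mathbb R$ this is, by compactness, the class $\widetilde{\mathcal A}(\alpha)$ of [HS].

**Theorem 1** (Herr–Sohinger). *Let $d\ge2$ and $\alpha>(d-1)/2$. Two solutions of (1) in $\mathcal A(\alpha)$ that agree at one time agree at all times.*

This is Theorem 1 of [HS] for $d=2$ and the uniqueness assertion of their Theorem 3 for $d=3$. They state the case $d\ge4$ in a remark.

### Previous proofs

Klainerman and Machedon [KM] introduced the condition (2) on $\mathbb R^3$. Their proof combines a spacetime estimate with an iterated Duhamel expansion. The expansion has factorially many terms, which they regroup into exponentially many classes by a "board game" that reformulates the graph expansion of Erdős, Schlein and Yau [ESY]. This scheme was carried out on the square torus in [KSS] for $d=2$ and in [GSS] for $d=3$.

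Herr and Sohinger treated all rectangular tori. Their spacetime estimate uses a three-parameter dyadic decomposition, moment bounds for Weyl sums, and covering and summation arguments from [GSS]. They then invoke the board game. Kishimoto [Ki, Lemma 2.3] later gave a more elementary, coordinatewise proof of the relevant lattice count on square tori, in work on the nonlinear Schrödinger equation.

There are also uniqueness theorems based on the quantum de Finetti theorem [CHPS, So, ALR], and the last of these avoids the board game. They require nonnegative trace-class solutions with a de Finetti representation, so they do not give Theorem 1. To my knowledge, all previous proofs in the class (2) at this regularity use the board game.

### What is new

The main novelty is Lemma 2, which proves uniqueness with no Duhamel iteration and no combinatorics. The spacetime estimate is used to build an equivalent, decreasing norm on pairs of particles. The decrease of this norm at level $k+1$ absorbs the collision term at level $k$.

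Three older ideas lie behind the lemma. Turning a smoothing estimate into a monotone quadratic form goes back to Kato [Ka]. Absorbing an interaction into the dissipation at the next level is familiar for hierarchies that have a dissipative term [La, Mi]; here the dissipation has to be created. Shrinking geometric weights are the usual Cauchy–Kovalevskaya device, used for hierarchies in [GST], for example.

For the spacetime estimate we adapt Kishimoto's coordinatewise count. It needs integrality in only one coordinate at a time, so it works on irrational rectangular tori too.

The proof of Theorem 1 occupies Sections 2–4. Beyond basic Fourier and Hilbert space analysis, its only input is the divisor bound: an integer $\ell\ne0$ has $O_\varepsilon(|\ell|^\varepsilon)$ divisors [HW, Theorem 315].

Section 5 is independent. It proves the remaining assertion of [HS, Theorem 3], that the class contains the factorized solutions. We do not revisit the many-body limits or the de Finetti-based result of [HS]. Their two-dimensional derivation uses uniqueness only through Theorem 1.

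## 2. The energy inequality

In this section $\mathcal H$ can be any Hilbert space.

**Lemma 2.** *Let $K,T>0$. Let $A(t):\mathcal H^{\otimes2}\to\mathcal H$ be bounded operators, norm continuous in $t\in[0,T]$, such that*
$$\int_0^T\|A(t)f\|^2\,dt\le K^2\|f\|^2\qquad\text{for all }f\in\mathcal H^{\otimes2}. \tag{3}$$
*For $1\le k\le n$, let $u_k\in W^{1,1}([0,T];\mathcal H^{\otimes k})$ be symmetric, with $u_k(0)=0$. Put $u_{n+1}=0$ and*
$$r_k=u_k'-\sum_{j=1}^kA_{j,k+1}u_{k+1}.$$
*Then, for $0\le t\le T$,*
$$\sum_{k=1}^n(K^2T)^k\|u_k(t)\|^2\le2\sum_{k=1}^n(10K^2T)^k\int_0^T\|u_k\|\,\|r_k\|\,ds. \tag{4}$$

*Proof.* On $\mathcal H^{\otimes2}$ define
$$M(t)=1+K^{-2}\int_t^TA(s)^*A(s)\,ds .$$
By (3), $1\le M\le2$. Also $M'=-K^{-2}A^*A$.

On $\mathcal H^{\otimes k}$, let $M_k$ act by $M$ on each pair of slots $(1,2),(3,4),\dots$, and by the identity on the last slot if $k$ is odd. Set $M_0=1$. Tensor products of positive operators are monotone in each factor, so $1\le M_k\le2^k$. Put
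$$E_k=\langle M_ku_k,u_k\rangle,\qquad D_k=\langle(A^*A\otimes M_{k-1})u_{k+1},u_{k+1}\rangle\ge0,\qquad D_0=0 .$$

We need two consequences of symmetry. First, differentiating $M_k$ gives $\lfloor k/2\rfloor$ terms, all with the same expectation in $u_k$. Hence
$$\langle M_k'u_k,u_k\rangle=-\frac{\lfloor k/2\rfloor}{K^2}D_{k-1}\le-\frac{k-1}{2K^2}D_{k-1}. \tag{5}$$

Second, for $1\le j\le k$,
$$\langle M_kv,v\rangle\le2D_k,\qquad\text{where }v=A_{j,k+1}u_{k+1}. \tag{6}$$
To see this, delete from $M_k$ the factor $M$ that involves slot $j$, if there is one. This costs at most a factor $2$. If two of the other slots are now unpaired, insert a factor $M\ge1$ on them. Thus $M_k\le2\widetilde M$, where $\widetilde M$ acts as the identity on slot $j$ and as $M_{k-1}$ on the other slots, taken in some order. Since $u_{k+1}$ is symmetric, $\langle\widetilde Mv,v\rangle=D_k$. This proves (6).

By (5), (6) and the Cauchy–Schwarz inequality for the form $M_k$,
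$$E_k'\le-\frac{k-1}{2K^2}D_{k-1}+2k\sqrt{2E_kD_k}+2^{k+1}\|u_k\|\,\|r_k\|$$
almost everywhere. Let $\rho(t)=K^2(5T-4t)$. Then
$$2\sqrt{2E_kD_k}\le\frac{4K^2}{\rho}E_k+\frac{\rho}{2K^2}D_k .$$
Since $\rho'=-4K^2$, the terms containing $E_k$ cancel when we differentiate $\rho^kE_k$:
$$(\rho^kE_k)'\le\frac{k\rho^{k+1}D_k-(k-1)\rho^kD_{k-1}}{2K^2}+2(2\rho)^k\|u_k\|\,\|r_k\| .$$
Sum over $1\le k\le n$. The first term telescopes to zero, because $D_0=D_n=0$. Integrating, and using $E_k\ge\|u_k\|^2$ and $K^2T\le\rho\le5K^2T$, gives (4). $\square$

## 3. The spacetime estimate

Let $\alpha>(d-1)/2$. Implicit constants may depend on $d$, $\alpha$ and the $\theta_i$.

**Proposition 3.** *Every trigonometric polynomial $f\in\mathcal H^{\otimes2}$ satisfies*
$$\int_{-1}^1\|BU(t)^{\otimes2}f\|^2\,dt\lesssim\|f\|^2 .$$

We first recall a local form of the divisor bound, with its proof; see [CKSTT, Lemma 6.1] and [Ki].

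**Lemma 4.** *Let $\varepsilon>0$, $R\ge1$ and $\ell\in\mathbb Z\setminus\{0\}$. Any axis-parallel square of side $R$ contains $O_\varepsilon(R^\varepsilon)$ integer solutions $(m,n)$ of $mn=\ell$.*

*Proof.* If $|\ell|\le R^6$, use the divisor bound. Suppose $|\ell|>R^6$. By symmetry it suffices to show that at most two solutions in the square have $|m|\ge|\ell|^{1/2}$. Three such solutions would satisfy $\gcd(m_i,m_j)\le|m_i-m_j|\le R$ for $i\ne j$. Then
$$|\ell|^{3/2}\le|m_1m_2m_3|\le\operatorname{lcm}(m_1,m_2,m_3)\prod_{i<j}\gcd(m_i,m_j)\le|\ell|R^3,$$
a contradiction. The middle inequality is checked prime by prime. $\square$

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $w(\xi)=\langle\xi\rangle^{-2\alpha}$. For $p\in\Lambda^*$, let $\Sigma_p$ be the set of triples $\nu=(a,b,c)\in(\Lambda^*)^3$ with $a-b+c=p$. Put
$$W_\nu=\frac{w(a)w(b)w(c)}{w(p)},\qquad\Omega_\nu=|p|^2-|a|^2+|b|^2-|c|^2=2\sum_{i=1}^d(p_i-a_i)(p_i-c_i).$$

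**Lemma 5.** *Uniformly in $p\in\Lambda^*$ and $\tau\in\mathbb R$,*
$$\sum_{\nu\in\Sigma_p,\ |\Omega_\nu-\tau|\le1}W_\nu\lesssim1 .$$

*Proof.* Write $2\alpha=d-1+3\varepsilon$ with $\varepsilon>0$.

*Triples with $(p_i-a_i)(p_i-c_i)\ne0$ for some $i$.* We treat $i=1$; the other coordinates are handled identically. Since $\langle p\rangle\le3\max(\langle a\rangle,\langle b\rangle,\langle c\rangle)$,
$$W_\nu\lesssim w(a)w(b)+w(b)w(c)+w(a)w(c).$$
Let $(x,y)$ be one of these three pairs. It determines $\nu$. Writing $x=(x_1,\tilde x)$ and $y=(y_1,\tilde y)$, we have
$$w(x)w(y)\le\big(\langle\tilde x\rangle\langle\tilde y\rangle\big)^{-(d-1+\varepsilon)}\max(\langle x_1\rangle,\langle y_1\rangle)^{-2\varepsilon}.$$
The first factor is summable in $\tilde x,\tilde y$. It therefore suffices to bound the sum of the second factor uniformly for fixed $\tilde x,\tilde y$.

Fixing $\tilde x,\tilde y$ fixes all but the first coordinates of $a,b,c$. The triple is then determined by the nonzero integers
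$$m=(p_1-a_1)/\theta_1,\qquad n=(p_1-c_1)/\theta_1,$$
and $\Omega_\nu=2\theta_1^2mn+\text{const}$. So the condition $|\Omega_\nu-\tau|\le1$ allows only $O(1)$ values of $mn$. The condition $\langle x_1\rangle,\langle y_1\rangle\le R$ confines $(m,n)$ to a square of side $O(R)$, and by Lemma 4 it leaves $O(R^\varepsilon)$ triples. The required sum is therefore $\lesssim\sum_{R=1,2,4,\dots}R^{\varepsilon-2\varepsilon}\lesssim1$.

*Triples with $(p_i-a_i)(p_i-c_i)=0$ for all $i$.* For such a triple there is a set $S\subset\{1,\dots,d\}$ with
$$a=(p_S,b_{S^c}),\qquad c=(b_S,p_{S^c}),$$
where subscripts denote restriction to a set of coordinates. Fix $S$ and sum over $b$.

If $S$ or $S^c$ is empty, then $W_\nu=w(b)^2$. This is summable because $4\alpha>2(d-1)\ge d$.

Otherwise, by the symmetry between $a$ and $c$, assume $|p_S|\ge|p_{S^c}|$. Then $w(a)\lesssim w(p)$, so
$$W_\nu\lesssim w(b)w(c)\le\langle b_{S^c}\rangle^{-2\alpha}\langle b_S\rangle^{-2\alpha}.$$
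This is summable because $|S|,|S^c|\le d-1<2\alpha$. $\square$

*Proof of Proposition 3.* Taking adjoints of kernels preserves the norms, commutes with the free evolution, and exchanges $B^+$ and $B^-$. So it suffices to treat $B^+$. Write
$$f=\sum_{a,b,c,q\in\Lambda^*}\sqrt{w(a)w(b)w(c)w(q)}\;z_{(a,b,c),q}\;e^{i(a\cdot x_1+c\cdot x_2-q\cdot x_1'-b\cdot x_2')}.$$
By Parseval's identity, up to constant factors,
$$\|f\|^2=\sum_{p,q}\sum_{\nu\in\Sigma_p}|z_{\nu,q}|^2,\qquad\|B^+U(t)^{\otimes2}f\|^2=\sum_{p,q}\Big|\sum_{\nu\in\Sigma_p}e^{it\Omega_\nu}\sqrt{W_\nu}\,z_{\nu,q}\Big|^2 .$$
The function $\psi(t)=(2\sin(t/2)/t)^2$ is nonnegative and is bounded below by a positive constant on $[-1,1]$. Its Fourier transform is bounded and supported in $[-1,1]$. For fixed $p,q$, with $\mu,\nu$ ranging over $\Sigma_p$, it follows that
$$\begin{aligned}\int_{\mathbb R}\psi(t)\Big|\sum_\nu e^{it\Omega_\nu}\sqrt{W_\nu}\,z_{\nu,q}\Big|^2dt&\lesssim\sum_{|\Omega_\mu-\Omega_\nu|\le1}\sqrt{W_\mu}\,|z_{\nu,q}|\,\sqrt{W_\nu}\,|z_{\mu,q}|\\&\le\sum_\nu|z_{\nu,q}|^2\sum_{\mu:\,|\Omega_\mu-\Omega_\nu|\le1}W_\mu .\end{aligned}$$
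Apply Lemma 5 to the inner sum, and sum over $p,q$. $\square$

## 4. Proof of Theorem 1

Let $(\gamma^{(k)})$ be the difference of the two solutions. It is again a solution in $\mathcal A(\alpha)$. The set of times at which all $\gamma^{(k)}$ vanish is nonempty and closed in $J$, so it suffices to show that it is open. After a translation, suppose that it contains $0$. We treat $t\ge0$. For $t\le0$, replace $u_k(t)$ and $A^N(t)$ below by $u_k(-t)$ and $-A^N(-t)$.

Put $u_k(t)=U(-t)^{\otimes k}\gamma^{(k)}(t)$. By (1),
$$u_k'=-ib_0\,U(-t)^{\otimes k}\sum_{j=1}^kB_{j,k+1}\gamma^{(k+1)} .$$
By (2), there are $T_0\in(0,1]$ and $Q>0$ such that $\int_0^{T_0}\|u_k'\|\,dt\le Q^k$ for all $k$. Comparing Fourier coefficients gives $u_k(t)=\int_0^tu_k'(s)\,ds$. Hence $u_k\in W^{1,1}([0,T_0];\mathcal H^{\otimes k})$ and $\|u_k(t)\|\le Q^k$.

Let $0<T\le T_0$. By Proposition 3, the finite-rank operators
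$$A^N(t)=-ib_0\,U(-t)\,B\Pi_N\,U(t)^{\otimes2}$$
satisfy (3) with a constant $K$ independent of $N$ and $T$. We claim that, for every $k$,
$$\sum_{j=1}^kA^N_{j,k+1}u_{k+1}\longrightarrow u_k'\quad\text{in }L^2([0,T];\mathcal H^{\otimes k}). \tag{7}$$

Proposition 3 holds with the same constant when further slots are present, as one sees by expanding in an orthonormal basis of those slots. Insert $u_{k+1}(t)=\int_0^tu_{k+1}'(s)\,ds$ and use Minkowski's inequality to get
$$\big\|(A^N-A^{N'})_{j,k+1}u_{k+1}\big\|_{L^2([0,T];\mathcal H^{\otimes k})}\le K\int_0^T\|(\Pi_N-\Pi_{N'})u_{k+1}'(s)\|\,ds, \tag{8}$$
where the multipliers act in slots $j$ and $k+1$. By dominated convergence, the right side tends to $0$ as $N,N'\to\infty$. So the sums in (7) converge, and the definition of the collision term identifies their limit as $u_k'$.

Now apply Lemma 2 to $A^N$ and the truncated sequence $u_1,\dots,u_n,0$. The last remainder is $r_n=u_n'$. By (7), the other remainders tend to zero in $L^1$ as $N\to\infty$. Therefore, for $k\le n$ and $0\le t\le T$,
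$$(K^2T)^k\|u_k(t)\|^2\le2(10K^2T)^n\int_0^T\|u_n\|\,\|u_n'\|\,ds\le2\,(10K^2TQ^2)^n .$$
Choose $T$ with $10K^2TQ^2<1$ and let $n\to\infty$. Every $u_k$ vanishes on $[0,T]$. $\square$

*Remark.* For trace-class kernels, the collision term is often defined by mollifying the delta function. This also inserts a bounded Fourier multiplier whose symbol tends pointwise to $1$. Inequality (8), applied with the product of that multiplier and $\Pi_N$ in place of $\Pi_{N'}$, shows that it gives the same limit in (7). So the proof covers that convention too.

## 5. Factorized solutions in three dimensions

Theorem 3 of [HS] also asserts that $\mathcal A(\alpha)$ contains the factorized solutions when $d=3$ and $\alpha\ge1$. The proof there imports a scale-critical trilinear Strichartz estimate. A subcritical linear estimate suffices, and it too follows from the divisor bound. The fixed-point argument below is the standard one, as in [BGT].

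**Proposition 6.** *Let $d=3$, $\alpha\ge1$ and $\phi_0\in H^\alpha(\Lambda)$. The equation*
$$i\partial_t\phi+\Delta\phi=b_0|\phi|^2\phi,\qquad\phi(0)=\phi_0,$$
*has a maximal solution $\phi\in C(J;H^\alpha)\cap L^{8/3}_{\rm loc}(J;L^\infty)$, and $J=\mathbb R$ if $b_0>0$. The kernels $\gamma^{(k)}=|\phi\rangle\langle\phi|^{\otimes k}$ form a solution of (1) on $J$ in $\mathcal A(\alpha)$.*

*Proof.* **Step 1: a linear estimate.** We show that
$$\|e^{it\Delta}f\|_{L^{8/3}([0,1];L^\infty)}\lesssim\|f\|_{H^1}. \tag{9}$$
For $\lambda>0$, let $\vartheta_\lambda(t,x)=\sum_{n\in\mathbb Z}e^{-(\lambda+it)n^2+inx}$ and $g(y)=e^{-\lambda y^2/2}$. Weyl differencing gives
$$|\vartheta_\lambda(t,x)|^2=\sum_{h\in\mathbb Z}g(h)e^{ihx}\sum_{l\in h+2\mathbb Z}g(l)e^{-ithl}.$$
By Poisson summation, the inner sum equals $\frac12\sum_{m\in\mathbb Z}(-1)^{hm}\,\widehat g(th+\pi m)$. Since $\widehat g>0$, its modulus is at most $\sum_{l\in2\mathbb Z}g(l)e^{-ithl}$. Thus
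$$\sup_x|\vartheta_\lambda(t,x)|^2\le\sum_{h,l\in\mathbb Z}g(h)g(2l)e^{-2ithl}.$$
On the right, the constant Fourier coefficient is $O(1+\lambda^{-1/2})$. By the divisor bound, the coefficient of $e^{-2it\ell}$ for $\ell\ne0$ is $O(|\ell|^{1/10}e^{-2\lambda|\ell|})$. Parseval's identity now gives
$$\|\vartheta_\lambda\|_{L^4_tL^\infty_x}\lesssim1+\lambda^{-3/10}$$
on any fixed bounded time interval.

The convolution kernel of $(1-\Delta)^{-1}e^{it\Delta}$ is
$$|\Lambda|^{-1}\int_0^\infty e^{-\lambda}\prod_{i=1}^3\vartheta_{\theta_i^2\lambda}(\theta_i^2t,\theta_ix_i)\,d\lambda .$$
By Hölder's inequality, its norm in $L^{4/3}([-1,1];L^\infty)$ is $\lesssim\int_0^\infty e^{-\lambda}(1+\lambda^{-9/10})\,d\lambda<\infty$. Let $\mathcal T=e^{it\Delta}(1-\Delta)^{-1/2}$. By Young's inequality in time, $\mathcal T\mathcal T^*$ maps $L^{8/5}([0,1];L^1)$ to $L^{8/3}([0,1];L^\infty)$. This proves (9).

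**Step 2: the nonlinear equation.** For $T\le1$, let $X=C([0,T];H^\alpha)\cap L^{8/3}([0,T];L^\infty)$. The product estimate
$$\|fg\|_{H^\alpha}\lesssim\|f\|_{L^\infty}\|g\|_{H^\alpha}+\|f\|_{H^\alpha}\|g\|_{L^\infty}$$
gives $\|\phi_1\overline{\phi_2}\phi_3\|_{L^1_tH^\alpha}\lesssim T^{1/4}\prod_i\|\phi_i\|_X$. By (9) and Minkowski's inequality, the Duhamel map is therefore a contraction on a ball of $X$, for a time $T$ depending only on $\|\phi_0\|_{H^\alpha}$. The same holds backwards in time.

Gronwall's inequality gives
$$\|\phi(t)\|_{H^\alpha}\le\|\phi_0\|_{H^\alpha}\exp\Big(C\Big|\int_0^t\|\phi\|_{L^\infty}^2\,ds\Big|\Big),$$
so the $H^\alpha$ solution exists as long as the $H^1$ solution does. Mass and energy are conserved for smooth data, and hence for $H^1$ data by continuous dependence. If $b_0>0$ they bound the $H^1$ norm, so $J=\mathbb R$.

**Step 3: the hierarchy.** We have $\|\widehat\phi\|_{\ell^{3/2}}\lesssim\|\phi\|_{H^1}$ and $\ell^{3/2}*\ell^{3/2}*\ell^{3/2}\subset\ell^\infty$. So the Fourier coefficients of the regularized collision terms converge boundedly. The limit $B_{j,k+1}\gamma^{(k+1)}$ is the tensor product with
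$$\big(|\phi(x)|^2-|\phi(x')|^2\big)\phi(x)\overline{\phi(x')}$$
in slot $j$ and $|\phi\rangle\langle\phi|$ in every other slot. The product rule gives (1). Finally,
$$\|B_{j,k+1}\gamma^{(k+1)}\|\le2\,\big\||\phi|^2\phi\big\|_{H^\alpha}\|\phi\|_{H^\alpha}^{2k-1}\lesssim\|\phi\|_{L^\infty}^2\|\phi\|_{H^\alpha}^{2k},$$
with a constant independent of $k$. This gives (2). $\square$
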